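# A short proof of normal realization for the modal logic of transitive closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamkanov proved that every theorem of the modal logic of transitive closure $\mathsf K^+$ has a normal realization with an injective proof in the justification logic $\mathsf J^+$. His proof goes through a non-well-founded sequent calculus. We give a short proof that uses no sequent calculus and no property of $\mathsf K^+$ except soundness. We choose a realization under which as few sets of subformulas as possible are consistent. These sets form a finite Kripke model, which shows that the chosen realization is provable. The same argument answers the realization question of Bucheli, Kuznets and Studer for common knowledge.

## 1. Introduction

A realization of a modal formula replaces each modality by an explicit justification term. We reprove the following result; the definitions are in Section 2.

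**Theorem 1** (Shamkanov [8]). *Every theorem of $\mathsf K^+$ has a normal realization that has an injective proof in $\mathsf J^+$.*

**Previous work.** There are two standard approaches to realization. Artemov's [1] uses induction on a cut-free sequent proof. Fitting's [4, 5] is semantic: it first obtains a *quasi-realization*, which contains extra disjunctions, and a second argument converts this into a realization. See [7] for a recent instance.

The only proof of Theorem 1 that I know of is the original one [8], which extends Artemov's approach in three stages. It proves a non-well-founded sequent calculus complete, using saturation and refutation trees. It annotates regular infinite proofs and folds them into cyclic proofs. It then extracts terms by a nested induction on cyclic proofs, maintaining families of provisional variables, substitutions and injective constant specifications throughout.

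**What is new.** Section 3 proves Theorem 1 in full, without any of these stages and without quasi-realizations. Two observations make this possible.

- The term needed at a positive modality comes from proofs of formulas that may contain that same modality. One extremal choice resolves this circularity (Lemma 4). The rest is a single induction on subformulas.
- Injectivity need not be maintained. One substitution at the end provides it (Lemma 6).

The proof assumes no completeness or cut-elimination theorem and no lemma of [8]. It also shows that one term serves for all positive occurrences of $\Box$, and one for all positive occurrences of $\Box^+$.

Section 4, which is not needed for Theorem 1, applies the argument to common knowledge. Realization for that logic was asked for in [2, 3] and is listed as open in [8]. I know of no earlier solution.

**Borrowed ideas.** Internalization, provisional variables and the use of sums are due to Artemov [1]. Lemmas 2 and 3 are routine, and versions of them appear in [2, 8]. The truth lemma split by polarity follows Fitting [4]. The finite model, with the disjunction of the reachable worlds as induction invariant, follows Kozen and Parikh's completeness proof for PDL [6].

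## 2. Definitions

The logics and the notions of realization are those of [8].

**The logic $\mathsf K^+$.** Modal formulas are built from propositional variables and $\bot$ by $\to$, $\Box$ and $\Box^+$. The other connectives are the usual abbreviations. An empty conjunction is $\top$ and an empty disjunction is $\bot$. The logic $\mathsf K^+$ extends classical propositional logic by the distribution axioms for $\Box$ and $\Box^+$, the axioms

$$\Box^+A\to\Box A,\qquad \Box^+A\to\Box\Box^+A,\qquad \Box A\wedge\Box^+(A\to\Box A)\to\Box^+A,$$

and the rule that infers $\Box^+A$ from $A$.

In a Kripke model with relation $R$, interpret $\Box$ along $R$ and $\Box^+$ along the transitive closure $R^+$. Every theorem of $\mathsf K^+$ is then true at every world. Indeed, distribution and necessitation are sound for any relation. The three displayed axioms hold by $R\subseteq R^+$, by $R\circ R\,^+\subseteq R^+$, and by induction on the length of a path.

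**The logic $\mathsf J^+$.** Terms of the first and second sort are given by

$$w::=x_i\mid w\cdot w\mid \mathsf{head}(s)\mid\mathsf{tail}(s)\mid w+w,$$

$$s::=y_i\mid c_i\mid s\cdot s\mid\mathsf{ind}(w,s)\mid s+s.$$

Here $x_i,y_i$ are variables and $c_i$ are constants ($i\in\mathbb N$). A term without variables is *ground*. Formulas are built from propositional variables and $\bot$ by $\to$, $[w]F$ and $[s]_{\mathsf{tc}}F$. The axiom schemes are:

- (i)–(iii) $F\to(G\to F)$, $\ (F\to(G\to H))\to((F\to G)\to(F\to H))$, $\ \neg\neg F\to F$;
- (iv) $[w](F\to G)\to([w']F\to[w\cdot w']G)$;
- (v) $[w]F\vee[w']F\to[w+w']F$;
- (vi) $[s]_{\mathsf{tc}}(F\to G)\to([s']_{\mathsf{tc}}F\to[s\cdot s']_{\mathsf{tc}}G)$;
- (vii) $[s]_{\mathsf{tc}}F\to[\mathsf{head}(s)]F$;
- (viii) $[s]_{\mathsf{tc}}F\to[\mathsf{tail}(s)][s]_{\mathsf{tc}}F$;
- (ix) $[w]F\wedge[s]_{\mathsf{tc}}(F\to[w]F)\to[\mathsf{ind}(w,s)]_{\mathsf{tc}}F$;
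- (x) $[s]_{\mathsf{tc}}F\vee[s']_{\mathsf{tc}}F\to[s+s']_{\mathsf{tc}}F$.

There is also a *constant axiom* $[c]_{\mathsf{tc}}F$ for every constant $c$ and every instance $F$ of (i)–(x). The only rule is modus ponens. We write $\vdash$ for provability in $\mathsf J^+$. A proof is *injective* if, for each constant $c$, it uses at most one constant axiom of the form $[c]_{\mathsf{tc}}F$.

Schemes (i)–(iii) provide all classical propositional reasoning. Substituting a term for a variable of the same sort takes axioms to axioms, so it preserves provability.

The *summands* of a term $t$ are $t$ itself and, if $t=t_1+t_2$, the summands of $t_1$ and of $t_2$. If $t$ is a summand of $t'$, then $\vdash[t]F\to[t']F$ by (v). The same holds for the second sort by (x).

**Realizations.** An occurrence of a subformula in a modal formula $A$ is *negative* if it lies in the antecedents of an odd number of implications, and *positive* otherwise. A modality has the polarity of the subformula it heads. A *realization* of $A$ replaces each occurrence of $\Box$ by some $[w]$ and each occurrence of $\Box^+$ by some $[s]_{\mathsf{tc}}$. It is *normal* if the negative occurrences receive pairwise distinct variables.

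## 3. Proof of Theorem 1

### 3.1. Building terms

**Lemma 2.** *If $\vdash F$, then $\vdash[g]_{\mathsf{tc}}F$ for some ground term $g$.*

*Proof.* Use induction on the proof of $F$. For an instance of (i)–(x), take any constant. For modus ponens, use (vi). If $F$ is a constant axiom $[c]_{\mathsf{tc}}G$, then $F\to[\mathsf{tail}(c)]F$ is an instance of (viii). Hence $\vdash[\mathsf{tail}(c)]F$ and $\vdash[c]_{\mathsf{tc}}(F\to[\mathsf{tail}(c)]F)$. By (ix) we can take $g=\mathsf{ind}(\mathsf{tail}(c),c)$. ∎

Reserve the two variables $u=x_0$ and $v=y_0$, and call a term *clean* if it contains neither. Write

$$F\rhd G\quad\text{if}\quad\vdash F\to[w]G\ \text{ for some clean term }w.$$

The formulas $F$ and $G$ may contain $u$ and $v$.

**Lemma 3.**

(a) *If $F\rhd G_i$ for $i=1,\dots,n$, where $n\ge0$, and $\vdash G_1\wedge\dots\wedge G_n\to G$, then $F\rhd G$.*

(b) *If $F_i\rhd G$ for $i=1,\dots,n$, where $n\ge1$, then $(F_1\vee\dots\vee F_n)\rhd G$.*

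(c) *If $(F\vee H)\rhd H$ and $\vdash H\to G$, then $\vdash F\to[t]_{\mathsf{tc}}G$ for some clean $t$.*

*Proof.* In (a) and (b), let $w_1,\dots,w_n$ be clean terms witnessing the hypotheses.

(a) Apply Lemma 2 to $G_1\to(\dots\to(G_n\to G)\dots)$ to get a ground term $g$. By (vii) and (iv), the term $(\dots(\mathsf{head}(g)\cdot w_1)\dots)\cdot w_n$ works.

(b) By (v), the term $w_1+\dots+w_n$ works.

(c) There is a clean $w$ with $\vdash F\to[w]H$ and $\vdash H\to[w]H$. Lemma 2 gives ground terms $g,g'$ with $\vdash[g]_{\mathsf{tc}}(H\to[w]H)$ and $\vdash[g']_{\mathsf{tc}}(H\to G)$. By (ix) and (vi), the term $t=g'\cdot\mathsf{ind}(w,g)$ works. ∎

### 3.2. Choosing the realization

Fix a theorem $A$ of $\mathsf K^+$. Let $S$ be the finite set of *occurrences* of subformulas in $A$, including $A$ itself. Assign to the negative modalities of $A$, once and for all, pairwise distinct clean variables of the appropriate sorts.

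A *candidate* is a pair of terms $r=(w,s)$ such that $u$ is a summand of $w$ and $v$ is a summand of $s$. For example, $(u,v)$ is a candidate. For $B\in S$, obtain $B^r$ by giving

- each negative modality its assigned variable,
- each positive $\Box$ the term $w$,
- each positive $\Box^+$ the term $s$.

Polarity always refers to the position in $A$. Thus $A^r$ is a normal realization of $A$.

For $a\subseteq S$, put

$$a^r=\bigwedge_{B\in a}B^r\ \wedge\bigwedge_{B\in S\setminus a}\neg B^r,$$

and let $W_r=\{a\subseteq S:\ \nvdash\neg a^r\}$ be the set of consistent subsets. The disjunction of all the formulas $a^r$ is a tautology. Dropping its refutable disjuncts gives

$$\vdash\bigvee_{a\in W_r}a^r. \tag{1}$$

For $a\in W_r$ and $B\in S$, the formula $a^r$ is not refutable and has $B^r$ or $\neg B^r$ as a conjunct. Hence

$$B\in a\quad\Longleftrightarrow\quad\vdash a^r\to B^r. \tag{2}$$

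**Fix a candidate $r=(w,s)$ for which $W_r$ has the fewest elements**, and write $W=W_r$. We will show that $\vdash A^r$. Minimality is used only in the next lemma.

**Lemma 4.** *Let $a\in W$ and let $t$ be a clean term.*

(a) *If $\Box B\in S$ is positive and $\vdash a^r\to[t]B^r$, then $\Box B\in a$.*

(b) *If $\Box^+B\in S$ is positive and $\vdash a^r\to[t]_{\mathsf{tc}}B^r$, then $\Box^+B\in a$.*

*Proof.* (a) Let $\sigma$ substitute $t+u$ for $u$, and put $r'=(\sigma w,\sigma s)$. Both $t$ and $u$ are summands of $\sigma w$, and $v$ is a summand of $\sigma s$. In particular, $r'$ is a candidate.

Since $\sigma$ fixes the variables of the negative modalities, $\sigma(D^r)=D^{r'}$ for every $D\in S$. Substitution preserves provability, so $\vdash\neg b^r$ implies $\vdash\neg b^{r'}$ for every $b\subseteq S$. Thus $W_{r'}\subseteq W_r$. By minimality these sets are equal, and so $a\in W_{r'}$.

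Apply $\sigma$ to the hypothesis. As $t$ is clean, $\sigma t=t$, and we get $\vdash a^{r'}\to[t]B^{r'}$. As $t$ is a summand of $\sigma w$, it follows that

$$\vdash a^{r'}\to[\sigma w]B^{r'}.$$

The consequent is $(\Box B)^{r'}$. By (2) for $r'$, we conclude that $\Box B\in a$.

(b) Argue in the same way, substituting $t+v$ for $v$. ∎

### 3.3. A finite model

Let $a\in W$. Since $a^r$ is not refutable, propositional reasoning shows the following.

- The set $a$ contains no occurrence of $\bot$.
- It contains either all or none of the occurrences of each propositional variable.
- It contains an occurrence $B\to D$ if and only if $B\notin a$ or $D\in a$.

Define a Kripke model on $W$. A propositional variable is true at $a$ if $a$ contains an occurrence of it, and

$$aRb\quad\Longleftrightarrow\quad b\text{ contains every }B\in S\text{ such that }a^r\rhd B^r.$$

For every $a\in W$ and every justification formula $G$,

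$$\text{if }\ \vdash b^r\to G\ \text{ for all }b\text{ with }aRb,\ \text{ then }\ a^r\rhd G. \tag{3}$$

To see this, let $B_1,\dots,B_n$ be the elements $B\in S$ with $a^r\rhd B^r$. If $b\in W$ is not a successor of $a$, then some $\neg B_i^r$ is a conjunct of $b^r$. If it is a successor, then $\vdash b^r\to G$. So (1) gives $\vdash B_1^r\wedge\dots\wedge B_n^r\to G$, and Lemma 3(a) applies.

**Lemma 5.** *Let $a\in W$ and $D\in S$.*

- *If $D$ is negative and $D\in a$, then $a\models D$.*
- *If $D$ is positive and $a\models D$, then $D\in a$.*

*Proof.* Use induction on $D$, for all $a$ at once. Propositional variables and $\bot$ are covered by the first two properties listed above. Implications follow from the third property and the induction hypothesis, since the antecedent has the opposite polarity and the consequent has the same polarity. Four cases remain. In each of them, $B$ has the same polarity as $D$.

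*Case 1: $D=\Box B$ is negative and $D\in a$.* Here $D^r=[x]B^r$ with $x$ clean, so $a^r\rhd B^r$. Every successor of $a$ therefore contains $B$, and satisfies $B$ by the induction hypothesis.

*Case 2: $D=\Box^+B$ is negative and $D\in a$.* Here $D^r=[y]_{\mathsf{tc}}B^r$ with $y$ clean. If a world $b$ contains $D$, then $b^r\rhd B^r$ by (vii) and $b^r\rhd D^r$ by (viii). So every successor of $b$ contains both $B$ and $D$. It follows that every $b$ with $aR^+b$ contains $B$, and satisfies $B$ by the induction hypothesis.

*Case 3: $D=\Box B$ is positive and $a\models D$.* By the induction hypothesis, every successor $b$ of $a$ contains $B$, so $\vdash b^r\to B^r$. By (3), $a^r\rhd B^r$. Lemma 4(a) gives $D\in a$.

*Case 4: $D=\Box^+B$ is positive and $a\models D$.* Put

$$H=\bigvee\{b^r: aR^+b\}.$$

By the induction hypothesis, every $b$ with $aR^+b$ contains $B$, so $\vdash H\to B^r$. If $b=a$ or $aR^+b$, then every successor of $b$ contributes a disjunct to $H$, so $b^r\rhd H$ by (3). Lemma 3(b) gives $(a^r\vee H)\rhd H$. By Lemma 3(c), $\vdash a^r\to[t]_{\mathsf{tc}}B^r$ for some clean $t$. Lemma 4(b) gives $D\in a$. ∎

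By soundness of $\mathsf K^+$, the formula $A$ is true at every $a\in W$. It is a positive element of $S$, so by Lemma 5 it belongs to every $a\in W$. Now (1) and (2) give $\vdash A^r$.

### 3.4. Injectivity

**Lemma 6.** *If $\vdash F$, then there is a replacement $\tau$ of constants by sums of constants such that $\tau F$ has an injective proof.*

*Proof.* Fix a proof of $F$. For each constant $c$ that heads a constant axiom used in this proof, list those axioms as $[c]_{\mathsf{tc}}G_{c,1},\dots,[c]_{\mathsf{tc}}G_{c,k_c}$. Choose constants $d_{c,j}$, distinct for distinct pairs $(c,j)$. Let $\tau$ simultaneously replace each such $c$ by $d_{c,1}+\dots+d_{c,k_c}$.

Apply $\tau$ to the whole proof. This preserves instances of (i)–(x) and applications of modus ponens. The constant axiom $[c]_{\mathsf{tc}}G_{c,j}$ becomes

$$[d_{c,1}+\dots+d_{c,k_c}]_{\mathsf{tc}}\,\tau G_{c,j}.$$

Derive this formula from the constant axiom $[d_{c,j}]_{\mathsf{tc}}\,\tau G_{c,j}$ by (x) and propositional reasoning. The resulting proof of $\tau F$ uses one constant axiom for each $d_{c,j}$ and no others, so it is injective. ∎

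Apply Lemma 6 to $A^r$. Since $\tau$ preserves sorts and fixes all variables, $\tau(A^r)$ is still a normal realization of $A$, and it has an injective proof. **This proves Theorem 1.** ∎

## 4. A further application: common knowledge

The modal logic $\mathsf{S4}^{\mathsf C}_h$, for $h\ge1$ agents, has modalities $\Box_1,\dots,\Box_h,\mathsf E,\mathsf C$. It is sound for models with preorders $R_1,\dots,R_h$, where $\Box_i$ is interpreted along $R_i$, $\mathsf E$ along $\bigcup_iR_i$, and $\mathsf C$ along the transitive closure of this union.

The justification logic $\mathsf{LP}^{\mathsf C}_h$ of [2] has terms of sorts $1,\dots,h,\mathsf E,\mathsf C$. Its axioms are the propositional tautologies, the application and sum axioms for the sorts $1,\dots,h,\mathsf C$, and the following.

- Reflexivity: $[t]_iF\to F$.
- Inspection: $[t]_iF\to[!t]_i[t]_iF$.
- Tupling: $[t_1]_1F\wedge\dots\wedge[t_h]_hF\to[\langle t_1,\dots,t_h\rangle]_{\mathsf E}F$.
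- Projection: $[t]_{\mathsf E}F\to[\pi_it]_iF$.
- Co-closure: $[t]_{\mathsf C}F\to[\mathsf{ccl}_1(t)]_{\mathsf E}F$ and $[t]_{\mathsf C}F\to[\mathsf{ccl}_2(t)]_{\mathsf E}[t]_{\mathsf C}F$.
- Induction: $F\wedge[t]_{\mathsf C}(F\to[s]_{\mathsf E}F)\to[\mathsf{ind}(t,s)]_{\mathsf C}F$.

It also has $[c]_{\mathsf C}F$ for every constant $c$ of sort $\mathsf C$ and each of these axioms $F$. Its rule is modus ponens. In this section $\vdash$ refers to $\mathsf{LP}^{\mathsf C}_h$. In place of Lemma 2 we use constructive necessitation [2, Section 3]: if $\vdash F$, then for each sort $*$ there is a ground term $g$ of that sort with $\vdash[g]_*F$.

**Theorem 7.** *Every theorem $A$ of $\mathsf{S4}^{\mathsf C}_h$ has a normal realization that has an injective proof in $\mathsf{LP}^{\mathsf C}_h$.*

*Proof.* Reserve a variable $u_*$ of each sort $*\in\{1,\dots,h,\mathsf C\}$, and call a term clean if it contains none of them. Write $F\rhd_iG$ if $\vdash F\to[t]_iG$ for some clean $t$. Lemma 3(a) and (b) hold for each $\rhd_i$, with a ground term of sort $i$ in place of $\mathsf{head}(g)$.

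*The realization.* Assign distinct clean variables to the negative modalities. A candidate is now a tuple $r=(w_1,\dots,w_h,w_{\mathsf C})$ in which $u_*$ is a summand of $w_*$. Positive occurrences of $\Box_i$, $\mathsf E$ and $\mathsf C$ receive the terms $w_i$, $\langle w_1,\dots,w_h\rangle$ and $w_{\mathsf C}$, respectively.

Let $S$ consist of the subformula occurrences of $A$ and the following auxiliary elements. For each negative occurrence $\mathsf EB$, with assigned variable $x$, and each $i$, add a negative element $\Box_iB$ and put $(\Box_iB)^r=[\pi_ix]_iB^r$. Define $a^r$ and $W_r$ as before, and choose $r$ so that $W=W_r$ has the fewest elements.

Lemma 4 holds for positive $\Box_iB$ and $\mathsf CB$, with the same proof. In addition, a positive $\mathsf EB$ belongs to $a\in W$ whenever $a^r\rhd_iB^r$ for every $i$. To prove this, take clean witnesses $t_i$ and let $\sigma$ substitute $t_i+u_i$ for $u_i$, for all $i$ at once. Put $r'=\sigma r$. Minimality again gives $a\in W_{r'}$. Sum and tupling give $\vdash a^{r'}\to(\mathsf EB)^{r'}$, so $\mathsf EB\in a$ by (2).

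*The model.* Define $Q_i$ from $\rhd_i$ as $R$ was defined from $\rhd$. Then (3) holds for $Q_i$ and $\rhd_i$. Let $R_i$ be the reflexive transitive closure of $Q_i$, and define the valuation as before. We check Lemma 5 for the subformula occurrences of $A$. The Boolean cases again follow from the consistency of $a^r$.

- *Negative $\Box_iB$.* Its term is clean, so by inspection membership of $\Box_iB$ is preserved along $Q_i$, and hence along $R_i$. By the reflexivity axiom, a world containing $\Box_iB$ contains $B$. Thus, if $\Box_iB\in a$, every $R_i$-successor of $a$ contains $B$, and satisfies $B$ by the induction hypothesis. This argument also applies to the auxiliary elements.

- *Negative $\mathsf EB$.* By projection, a world containing $\mathsf EB$ contains each of its auxiliary elements $\Box_iB$. Apply the previous argument for each $i$.

- *Negative $\mathsf CB$, with variable $x$.* The clean terms $\pi_i\mathsf{ccl}_2(x)$ show that membership of $\mathsf CB$ is preserved along every $Q_i$. By co-closure, projection and reflexivity, a world containing $\mathsf CB$ contains $B$. So if $\mathsf CB\in a$, every world reachable from $a$ contains $B$, and satisfies $B$ by the induction hypothesis.

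- *Positive $\Box_iB$ or $\mathsf EB$, true at $a$.* Since $Q_i\subseteq R_i$, the induction hypothesis and (3) give $a^r\rhd_iB^r$, for the given $i$ or for all $i$, respectively. The corresponding form of Lemma 4 puts the formula in $a$.

- *Positive $\mathsf CB$, true at $a$.* Let $H$ be the disjunction of $b^r$ over all worlds $b$ reachable from $a$. These include $a$, so $\vdash a^r\to H$. The induction hypothesis gives $\vdash H\to B^r$. By (3) and Lemma 3(b), $H\rhd_iH$ for every $i$. Tupling gives $\vdash H\to[t]_{\mathsf E}H$ with $t$ clean. Take ground $g,g'$ with $\vdash[g]_{\mathsf C}(H\to[t]_{\mathsf E}H)$ and $\vdash[g']_{\mathsf C}(H\to B^r)$. The induction and application axioms give $\vdash a^r\to[g'\cdot\mathsf{ind}(g,t)]_{\mathsf C}B^r$. Lemma 4 gives $\mathsf CB\in a$.

By soundness, $A$ is true at every world and so belongs to every world. Hence $\vdash A^r$ by (1) and (2). Finally, the proof of Lemma 6 applies unchanged, because all constant axioms have sort $\mathsf C$ and this sort has sums. ∎
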